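# Sliding crystals of tilted dipoles in a ring trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low-energy states of $N$ strongly repelling dipoles on a ring, for large $N$ and any tilt below the critical angle. Few-body calculations had found a crystal pinned at unequally spaced sites. We prove that a large crystal slides freely instead, for all couplings between $(\ln N)^{2+\delta}$ and an exponential in $N$ whose rate is given in closed form. For both bosons and fermions, the lowest levels are those of a free rotor, with a superfluid fraction that saturates Leggett's bound. The crystal peaks disappear from the density, which converges to the local-density profile. The proof treats the full anharmonic Hamiltonian.

## I. Introduction

Dipoles confined to a curved line interact with a strength that depends on their position. Zöllner [1], following Ref. [2], studied this effect in a ring trap. For strong repulsion, his few-body ground states show sharp density peaks at the unequally spaced classical equilibrium positions. For many particles at infinite coupling, he proposed a local-density approximation for the coarse-grained profile.

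This leaves open whether a large crystal stays pinned. The question is delicate because the kinetic energy of sliding, $N\hbar^2/mR^2$, is smaller than the phonon zero-point energy by a factor of order $N^2\sqrt{nr_d}$. A minute dependence of the latter on the position of the lattice would suffice to pin it.

Parts of the problem are understood. The classical coarse-grained profile follows from the theory of weighted Riesz energies [3]. For classical nearest-neighbor chains, in the form of analytic twist maps, energy differences between periodic configurations are known to be exponentially small [4]. For ion rings, numerics and experiment show a classical barrier that falls rapidly with $N$, and this barrier has been compared with the rotor energy [5]. Quantum pinning by an impurity has been treated in an elastic model [6], and recent exact diagonalization concerns a few untilted dipoles [7]. Leggett's bound on the superfluid fraction [8] is saturated in Gross-Pitaevskii theory for one-dimensional modulations [9], but not in general [10]. To our knowledge, no earlier result controls the quantum ground state of the inhomogeneous crystal at large $N$. We do so here, with energy errors below the rotor level spacing.

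Section II sets up the model. Section III treats the classical crystal, and Sec. IV proves the main result on the quantum crystal. The Appendix contains a localization estimate.

## II. Model

### A. Hamiltonian

We use the strictly one-dimensional interaction with which Ref. [1] describes the crystal,

$$
H=-\frac{\hbar^2}{2mR^2}\sum_i\partial_{\theta_i}^2+\sum_{i<j}\frac{D^2\,w\big(\frac{\theta_i+\theta_j}{2}\big)}{\big|2R\sin\frac{\theta_i-\theta_j}{2}\big|^3},\qquad w(\theta)=1-s\cos^2\theta .
\tag{1}
$$

Angles are measured from a pole of the ring, where the repulsion is weakest. The tilt enters through $s=3\sin^2\alpha$, and we fix $0<s<1$, that is, $0<\alpha<\alpha_c$. Let $n=N/2\pi R$ and $r_d=2mD^2/\hbar^2$. With $\langle\cdot\rangle_\theta$ the angular average, define

$$
A=\langle w^{-1/3}\rangle_\theta,\qquad \bar n(\theta)=\frac{N\,w(\theta)^{-1/3}}{2\pi A},\qquad f_s=\frac1{A\,\langle w^{1/3}\rangle_\theta},
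\tag{2}
$$

$$
\kappa=\frac1A\int_0^{\operatorname{arcosh}(s^{-1/2})}\frac{d\tau}{(1-s\cosh^2\tau)^{1/3}}
=\frac{\mathrm B(\frac12,\frac23)}2\,(1-s)^{1/6}\,\frac{{}_2F_1(\frac12,\frac23;\frac76;1-s)}{{}_2F_1(\frac13,\frac12;1;s)} .
\tag{3}
$$

Finally, put $N_*=N$ for even $N$ and $N_*=2N$ for odd $N$.

### B. Units and conventions

We measure lengths in units of $1/n$ and energies in units of $D^2n^3/A^3$. The ring then has length $N$, and

$$
H=-h^2\nabla^2+V,\qquad h^2=\frac{A^3}{nr_d}.
$$

The pair potential is $A^3w\,d(x'-x)^{-3}$, where $d(r)=\frac N\pi\sin\frac{\pi r}N$. The rotor unit $N\hbar^2/2mR^2$ becomes $4\pi^2h^2/N$.

Finite-energy states vanish at collisions, so we order the particles, $x_1<\dots<x_N<x_{N+1}=x_1+N$. In the presence of $\Phi$ flux quanta, the relabeling $x_j\to x_{j+1}$ multiplies the wave function by $e^{2\pi i\Phi_*}$. Here $\Phi_*=\Phi$ for bosons and $\Phi_*=\Phi+(N-1)/2$ for fermions.

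Throughout, $N$ is large, and $C,c>0$ are independent of $N$ and $h$. The Euclidean norm is $|\cdot|$. Matrix norms $\|\cdot\|$ are maximal absolute row sums, which for symmetric matrices also bound the Euclidean operator norm.

Let $\Sigma_\rho=\{|\operatorname{Im}y|<\rho N/2\pi\}$. We repeatedly use the following fact, obtained by shifting the contour in the Fourier integrals. If $f$ is analytic on $\Sigma_\rho$ and has periods $1$ and $N/2$, its oscillation on the real axis obeys

$$
\operatorname{osc}f\le Ce^{-\rho N_*}\sup_{\Sigma_\rho}|f| .
\tag{4}
$$

## III. Classical crystal ($h=0$)

### A. Ground-state properties

Let $X_0$ solve $X_0'=A\,w(2\pi X_0/N)^{1/3}$ with $X_0(0)=0$. Then $X_0(y+N)=X_0(y)+N$, and the local-density approximation places the particles at $X_0(j+\phi)$.

**Theorem 1.** *Fix $\rho<\kappa$. There is an increasing analytic function $X$, with $X(y+N)=X(y)+N$ and $|X-X_0|\le C\ln N/N$, that has the following properties. For every real $\phi$, the configuration*

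$$
\Xi(\phi)=\big(X(j+\phi)\big)_{j=1}^N
$$

*has energy within $N^Ce^{-\rho N_*}$ of the global minimum. Every minimizer lies within $N^Ce^{-\rho N_*}$ of such a configuration.*

Thus the minimizers lie in an almost flat valley, parametrized by a hull function in the sense of Aubry [11]. We may assume $\rho>2\kappa/3$.

### B. Local-density approximation

**Lemma 1.** *$X_0$ is analytic and one-to-one on $\Sigma_\kappa$. On $\Sigma_\rho$, $|\arg X_0'|\le\pi\rho/3\kappa$.*

*Proof.* In angular variables, the inverse of $X_0$ is $t(\theta)=A^{-1}\int_0^\theta w^{-1/3}$. On the half-strip $0<\operatorname{Re}\theta<\pi/2$, $\operatorname{Im}\theta>0$, we have $0<\arg w<\pi$. On its boundary $w$ is positive, except on the imaginary axis above the zero of $w$, where it is negative.

Hence $t$ is a Schwarz-Christoffel map onto a trapezoid with base $[0,\pi/2]$ and two vertical sides. The left side ends at $i\kappa$, and the top rises from there at the angle $\pi/6$. By reflection, $X_0$ extends to $\Sigma_\kappa$ with $|\arg X_0'|<\pi/3$. The maximum principle gives the stated bound, and $\operatorname{Re}X_0'>0$ gives injectivity. ∎

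Write $x_j=X_0(y_j)$. The ratio of the pair potential to $d(y'-y)^{-3}$ is analytic by Lemma 1. It is also periodic, symmetric and equal to one on the diagonal. The pair potential is therefore

$$
W(y,y')=d^{-3}+N^{-2}G(y,y')\,d^{-1},\qquad d=d(y'-y),
\tag{5}
$$

where $G$ is a fixed, symmetric, periodic function of $y/N$ and $y'/N$, analytic for $y,y'\in\Sigma_\kappa$.

Let $r_j=y_{j+1}-y_j$. For a cyclic window $I$ of $k$ consecutive labels, let $r_I=\sum_{l\in I}r_l$. We compare $V$ with

$$
V_\infty=\sum_{k\ge1}\sum_{|I|=k}r_I^{-3}\ \ge\ \zeta(3)N+\sum_j\big[r_j^{-3}-1+3(r_j-1)\big],
\tag{6}
$$

where the bound is Jensen's inequality for $k\ge2$. Each pair contributes $O(N^{-2}/d)$ to $V-V_\infty$. Since $1/d\le N^{2/3}d^{-3}+N^{-1/3}$,

$$
V=\big(1+O(N^{-4/3})\big)V_\infty .
\tag{7}
$$

### C. Beyond the local-density approximation

We seek $X=X_0\circ Y$ with $Y(y)=y+\xi(y)$. At $y_j=Y(j+\phi)$ we have $\partial V/\partial y_j=F(j+\phi)$, where

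$$
F(y)=\sum_{k=1}^{N-1}\partial_1W\big(Y(y),Y(y+k)\big).
$$

**Lemma 2.** *There is a real analytic $\xi$ of period $N/2$, with $|\xi|\le C\ln N/N$ on $\Sigma_\rho$, for which $F$ has period $1$. The energy $U(\phi)=V(\Xi(\phi))$ satisfies $U'=NF$. On the real axis,*

$$
\operatorname{osc}U+|F|\le CNe^{-\rho N_*}.
\tag{8}
$$

*Proof.* Use the algebra norm $\|f\|_\rho=\sum_l|\hat f_l|e^{\rho|l|}$ for $f=\sum_l\hat f_le^{2\pi ily/N}$. We take $\xi$ without harmonics $l\in N\mathbb Z$ and require all other harmonics of $F$ to vanish.

Put $\mathsf D_kf(y)=f(y+k)-f(y)$. Then $\|\mathsf D_k\xi\|_\rho\le k\|\mathsf D_1\xi\|_\rho$ and $\|\xi\|_\rho\le CN\|\mathsf D_1\xi\|_\rho$. We work on the ball $\|\mathsf D_1\xi\|_\rho\le c$.

With $K=d^{-3}$, the first term of Eq. (5) contributes

$$
F_0=\sum_{1\le k\le N/2}\mathsf D_{-k}\,K'(k+\mathsf D_k\xi),
$$

where a term with $k=N/2$ has weight $\frac12$. Since $K''>0$, the linear part $\mathcal L\xi$ of $F_0$ has symbol at least $c\sin^2(\pi l/N)$. On the allowed harmonics, $\mathsf D_1\mathcal L^{-1}\mathsf D_{-k}$ therefore has norm at most $Ck$, and $\mathsf D_1\mathcal L^{-1}$ has norm at most $CN$. After applying $\mathsf D_1\mathcal L^{-1}$, the nonlinear part of $F_0$ has Lipschitz constant at most $C\|\mathsf D_1\xi\|_\rho\sum_kk^{-3}$.

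The second term of Eq. (5) contributes a function $F_1$ that is analytic in $\xi$ and of norm $O(N^{-2})$ on the ball. Indeed, the Fourier coefficients of $G$ decay at any exponential rate below $\kappa$, and $\|e^{2\pi ilY/N}\|_\rho\le e^{|l|(\rho+2\pi\|\xi\|_\rho/N)}$. By Cauchy's estimate on a smaller ball, $\mathsf D_1\mathcal L^{-1}F_1$ has Lipschitz constant $O(1/N)$. At $\xi=0$, the leading parts of the terms $k$ and $N-k$ cancel, leaving $\|F_1\|_\rho\le CN^{-3}\ln N$.

The contraction principle now gives a solution with $\|\mathsf D_1\xi\|_\rho\le CN^{-2}\ln N$. By uniqueness it is real and has period $N/2$. Since $\sum_jY'(j+\phi)=N$, we get $U'=NF$. Finally $|U|\le CN$ on $\Sigma_\rho$, so the contour shift in Eq. (4) gives Eq. (8). ∎

### D. Normal coordinates

Put $\nu_j=1/X'(j+\phi)$, and let $\nu$ be the corresponding diagonal matrix. Near the valley we write

$$
x_j=X(j+\phi)+u_j/\nu_j,\qquad \sum_ju_j/\nu_j^2=0,\qquad g=\mathsf Du,
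\tag{9}
$$

where $(\mathsf Du)_j=u_{j+1}-u_j$. The displacement $\mathbf n=u/\nu$ is orthogonal to $\Xi'$. The strain $g$ lies in the space $Z$ of vectors with zero sum, and $\Pi$ denotes the projection onto $Z$.

These are valid coordinates whenever $\epsilon'=\max|r_j-1|+1/N$ is small. To see this, let $\phi_0$ be the mean of $y_j-j$. The function $\Xi'(\phi)\cdot(x-\Xi(\phi))$ is $O(\epsilon'N^2)$ at $\phi_0$ and has derivative at most $-cN$ for $|\phi-\phi_0|\le cN$. It thus has a unique zero there, at distance $O(\epsilon'N)$ from $\phi_0$. Taking differences in Eq. (9) gives $\|g\|_\infty\le C\epsilon'$. Conversely, $\max|r_j-1|\le C(\|g\|_\infty+1/N)$.

We continue $\phi$ to $\Sigma=\Sigma_{2\kappa/3}$. There $|\arg\nu_j^2|\le4\pi/9+o(1)$ by Lemma 1, so the constraint in Eq. (9) remains nondegenerate. Define

$$
B=12\sum_{k\ge1}k^{-5}\sum_{|I|=k}1_I1_I^{T}.
$$

This positive circulant matrix has a Lipschitz symbol, and $\|B-12\|=12(\zeta(3)-1)<3$.

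**Lemma 3.** *For $\phi\in\Sigma$ and $\|g\|_\infty\le c$,*

$$
V=U(\phi)+F(\phi)\sum_jY'(j+\phi)u_j+\tfrac12\,g\cdot B_\phi g+\mathcal R_\phi(g).
\tag{10}
$$

*Here $\|B_\phi-B\|\le C/N$. The remainder is analytic, starts at cubic order, and satisfies $\|\nabla^2\mathcal R_\phi\|\le C\|g\|_\infty$.*

*Proof.* Each $u_j$ is a combination of the $g_l$ with bounded coefficients. Consider a pair that spans a window $I$ of length $k\le N/2$. Its energy is $k^{-3}$ times a bounded analytic function of two linear forms, namely the relative change of separation and the center displacement divided by $N$. In both forms the coefficient of $g_l$ is at most $C(1_I(l)/k+1/N)$. Summing over pairs gives $\|\nabla_g^2V\|\le C\sum_kk^{-3}$ on a complex polydisc. Cauchy's estimate then gives the bound on $\mathcal R_\phi$.

At $g=0$, Eq. (5) gives $\partial_{u_j}\partial_{u_{j+k}}V=-12k^{-5}(1+O(k/N))$. The row sums of the Hessian in $u$ are $X'(j+\phi)\frac{d}{d\phi}\partial_{x_j}V$, which are exponentially small by Lemma 2. Rewriting this Hessian in terms of differences gives $\|B_\phi-B\|\le C\sum_kk^{-2}/N$. ∎

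*Proof of Theorem 1.* By Eqs. (6) and (7), a minimizer has $\max|r_j-1|=O(N^{-1/6})$. Equations (8) and (10) then give

$$
V\ge U(\phi)-N^Ce^{-\rho N_*}|g|+c|g|^2 .
$$

A minimizer also has $V\le U(\phi)$, so $|g|\le N^Ce^{-\rho N_*}$. Together with Eq. (8), this proves the theorem. ∎

## IV. Quantum crystal ($nr_d\gg\ln^2N$)

### A. Ground-state properties

**Theorem 2.** *Fix $0<\alpha<\alpha_c$ and $\delta>0$. Let $N\to\infty$ with*

$$
(\ln N)^{2+\delta}\le nr_d\le e^{(\kappa-\delta)N_*}.
\tag{11}
$$

*(i) Any fixed number of lowest levels of Eq. (1) is given, in the original units, by the lowest values of*

$$
\mathcal E_k=\mathcal E+\frac{N\hbar^2}{2mR^2}\Big[f_s\,(k+\Phi_*)^2+o(1)\Big],\qquad k\in\mathbb Z,
\tag{12}
$$

*where $\mathcal E$ is independent of flux and statistics.*

*If $\Phi_*$ stays away from $\mathbb Z+\frac12$, then also:*

*(ii) Up to $o(1)$ in norm, the ground state is an equal-weight superposition over $\phi$ of crystals. In each of them, every particle position has variance $O(\ln N/\sqrt{nr_d})=o(1)$ in units of the squared spacing.*

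*(iii) The ground-state density satisfies $\int|n(\theta)-\bar n(\theta)|\,d\theta=o(N)$, with no coarse-graining.*

The window (11) includes $N\to\infty$ at any fixed $r_d/R$, since then $nr_d\propto N$. The coefficient $f_s=1/(\langle\bar n\rangle_\theta\langle1/\bar n\rangle_\theta)$ is Leggett's upper bound. It behaves as $1-\alpha^4/8$ for small tilt and tends to $\pi/(3\sqrt3)\approx0.60$ as $\alpha\to\alpha_c$. In the latter limit $\bar n\propto|\sin\theta|^{-2/3}$ remains integrable. It does not approach the delta functions suggested in Ref. [1].

For the proof, choose $\rho>\kappa-\delta$. Then $U-U(0)$ and the linear term in Eq. (10) are $o(h^2/N)$. Put

$$
\epsilon=\max(h,1/N)^a,\qquad \eta=\sqrt\epsilon .
$$

By Eq. (11), we can fix $0<a\le1/8$ so small that $\epsilon^2/h\gg\ln(N/h)$. Thus $e^{-c\epsilon^2/h}$ is smaller than any power of $h/N$.

### B. Localization near the valley

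Let $E$ be the bosonic ground-state energy at zero flux. The Appendix proves the following.

**Lemma 4.** *In any eigenstate with energy at most $E+h$, the probability that $\max|r_j-1|>\epsilon$ is at most $Ce^{-c\epsilon^2/h}$.*

At fixed $\phi$, the kinetic energy normal to the valley is $-h^2\nabla_g\cdot T\nabla_g$, with $T=\mathsf D\nu^2\mathsf D^T$. Let $\omega=(\mathsf D\mathsf D^T)^{1/2}$. For real $\phi$, $T$ is comparable to $\omega^2$, and $c/N\le\omega\le2$ on $Z$.

The local zero-point amplitude varies along the ring. We remove this variation by setting

$$
\gamma=\Pi\nu^{-1/2}g,\qquad g=S_\phi\gamma=\nu^{1/2}(\gamma-\bar\gamma),\qquad \bar\gamma=\frac{\sum_j\nu_j^{1/2}\gamma_j}{\sum_j\nu_j^{1/2}} .
$$

For $\phi\in\Sigma$, the symmetric maps $S_\phi^{\pm1}$ on $Z$ are bounded in the norms $\|\cdot\|_\infty$ and $|\cdot|$. They are bounded in $|\omega\,\cdot|$ by the product rule, and hence in $|\omega^{-1}\cdot|$ by duality.

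Choose $C_1$ such that $\max|r_j-1|\le2\epsilon$ implies $\|\gamma\|_\infty\le C_1\epsilon$. We call the latter region the tube. In $\mathcal R_\phi(S_\phi\gamma)$, replace each $\gamma_j$ by a smooth bounded cutoff at the scale $C_1\epsilon$ that equals $\gamma_j$ in the tube. The resulting function $\tilde{\mathcal R}_\phi$ is analytic in $\phi$. By Lemma 3 it satisfies, everywhere,

$$
|\tilde{\mathcal R}_\phi|\le C\epsilon|\gamma|^2,\qquad \|\nabla\tilde{\mathcal R}_\phi\|_\infty\le C\epsilon^2,\qquad \|\nabla^2\tilde{\mathcal R}_\phi\|\le C\epsilon .
\tag{13}
$$

### C. Phonon Hamiltonian

Define

$$
H_\phi=-h^2\nabla_g\cdot T\nabla_g+\tfrac12\,g\cdot B_\phi g+\tilde{\mathcal R}_\phi ,
$$

regarded as an operator on $L^2(Z,d\gamma)$. For real $\phi$, denote its ground-state energy by $E_\phi$ and its positive normalized ground state by $\Psi_\phi$. A cyclic relabeling maps $H_\phi$ to $H_{\phi+1}$, so $E_\phi$ has period $1$.

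**Lemma 5.** *The gap of $H_\phi$ is at least $\Delta=ch/N$. In the state $\Psi_\phi$, $\operatorname{Var}u_j\le Ch\ln N$, and the probability that $\|\gamma\|_\infty>C_1\epsilon/2$ is at most $2Ne^{-c\epsilon^2/h}$.*

*Proof.* By Eq. (13), the potential is $c|g|^2$ plus a convex function. We use two results of Brascamp and Lieb [12].

First, the ground state is then the oscillator ground state times a log-concave function. Their Trotter-product argument holds for any constant kinetic matrix, because the Mehler semigroup preserves log-concavity. Second, a Gaussian of covariance $\mathsf C$ times a log-concave function satisfies $\operatorname{Var}f\le\langle\nabla f\cdot\mathsf C\nabla f\rangle$.

Here $\mathsf C\propto hT^{1/2}\le Ch\omega$, so

$$
\operatorname{Var}f\le Ch\,\langle\nabla_gf\cdot\omega\nabla_gf\rangle .
\tag{14}
$$

The excitation energy of $f\Psi_\phi$ is $h^2\langle\nabla_gf\cdot T\nabla_gf\rangle$, and Eq. (14) gives the gap. For $f=u_j$, the vector $\mathsf D^T\nabla_gf$ has $\ell^1$ norm at most $2$. The right side is then at most $ChN^{-1}\operatorname{tr}_Z\omega^{-1}\le Ch\ln N$.

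Equation (14) also holds for exponentially tilted measures, so each $\gamma_j$ is sub-Gaussian with variance parameter $Ch$. Finally, the mean force vanishes. By Eq. (13) and the diagonal dominance of $B$, this gives $\|\langle g\rangle\|_\infty\le C\epsilon^2$, and the tail bound follows. ∎

### D. Zero-point energy along the valley

The central step is to show that the phonons do not pin the crystal.

**Lemma 6.** *Under Eq. (11), $\operatorname{osc}E_\phi=o(h^2/N)$ and $\|\partial_\phi\Psi_\phi\|\le C\eta^{1/2}$.*

*Proof.* Fix a real $\phi$ and put $Q=H_\phi-E_\phi\ge0$. All inequalities below are between quadratic forms. We use

$$
\mathcal A[\psi]=h^2\|\omega\nabla_\gamma\psi\|^2+\|\gamma\psi\|^2,\qquad
\mathcal B[\psi]=N^{-2}\big(h^2\|\nabla_\gamma\psi\|^2+\|\omega^{-1}\gamma\,\psi\|^2\big).
$$

*1. A priori bounds.* We claim that

$$
\mathcal A\le C(Q+hN),\qquad \mathcal B\le C(Q+\epsilon hN).
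\tag{15}
$$

The first bound holds because $H_\phi$ is comparable to $\mathcal A$ and $E_\phi\le ChN$.

For the second, let $H^{(2)}$ be the harmonic part of $H_\phi$, with ground-state energy $E^{(2)}$. In the variable $\mathsf q=(B_\phi/2)^{1/2}g$ on $Z$, it reads $-h^2\nabla\cdot\Omega^2\nabla+|\mathsf q|^2$. It is thus a sum of oscillators $H_l$ with ground-state energies $h\Omega_l$, where $\Omega_l\ge cl/N$. Since $|\Omega^{-1}\mathsf q|=|T^{-1/2}g|$,

$$
\mathcal B\le CN^{-2}\sum_l\Omega_l^{-2}H_l\le C(H^{(2)}-E^{(2)})+Ch\ln N/N .
$$

Equation (13) gives $|H_\phi-H^{(2)}|\le C\epsilon H^{(2)}$. Hence $H^{(2)}-E^{(2)}\le2Q+C\epsilon hN$, which proves Eq. (15).

*2. Complex phases.* Let $z\in\Sigma$, evaluate $\nu$ at $z$, and put $\beta=(B/2)^{1/2}$. In the variable $\gamma$, the kinetic matrix is $\nu^{-1/2}\mathsf D\nu^2\mathsf D^T\nu^{-1/2}$.

The commutator of a power of $\nu$ with $\mathsf D$, $\omega$ or $\beta$ has Euclidean norm $O(1/N)$. This follows by expanding that power in a Fourier series, since the three symbols are Lipschitz. Summation by parts also gives $|\bar\gamma|\le CN^{-3/2}|\omega^{-1}\gamma|$. Moving the factors of $\nu$ therefore yields

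$$
H_z=-h^2\nabla\cdot\omega\nu\omega\nabla+\gamma\cdot\beta\nu\beta\gamma+O\big(\sqrt{\mathcal A\mathcal B}+\epsilon\mathcal A\big).
$$

With $\mathsf a=h\omega\nabla+\beta\gamma$, the explicit terms equal

$$
\sum_j\nu_j\,\mathsf a_j^\dagger\mathsf a_j+e(z),\qquad e(z)=h\operatorname{tr}(\beta\omega)\,\frac1N\sum_j\nu_j .
$$

By Eq. (15) and $2\sqrt{\mathcal{AB}}\le\eta\mathcal A+\mathcal B/\eta$, the error is $O(\mathcal W)$, where

$$
\mathcal W=Q/\eta+\eta hN .
$$

The Gaussian annihilated by $\mathsf a$ has $\mathcal A\le ChN$ and $\mathcal B\le Ch\ln N/N$. Using it as a trial state gives $E_\phi\le e(\phi)+C\eta hN$. At $z=\phi$ the $\nu_j$ are positive, so $\sum_j\mathsf a_j^\dagger\mathsf a_j\le C\mathcal W$. We conclude that

$$
|\mathcal K(z)|\le C\mathcal W\quad\text{on }\Sigma,\qquad \mathcal K(z)=H_z-e(z).
\tag{16}
$$

*3. Analyticity over many lattice spacings.* Take the integer $L=\lfloor c_0\eta^{-1/2}\rfloor$, with $c_0$ small. Cauchy's estimate and Eq. (16) give, for $|\tau|\le L$,

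$$
|\mathcal K(\phi+\tau)-\mathcal K(\phi)-\tau\mathcal K'(\phi)|\le C|\tau|^2N^{-2}\mathcal W\le(|\tau|/L)^2\,(Q+\Delta).
$$

Because $L$ is an integer, $H_{\phi\pm L}\ge E_\phi$ and $e(\phi\pm L)=e(\phi)$. Inserting $\tau=\pm L$ thus gives $L|\mathcal K'(\phi)|\le2(Q+\Delta)$. For complex $|\tau|\le L/100$ it follows that

$$
|\mathcal K(\phi+\tau)-\mathcal K(\phi)|\le(Q+\Delta)/40 .
$$

On the circle $|\lambda|=\Delta/2$, the operator $(Q+\Delta)(Q-\lambda)^{-1}$ has norm at most $4$. The resolvent series therefore converges there [13]. The lowest eigenvalue of $\mathcal K$ continues analytically and moves by at most $\Delta/2$, and its spectral projection stays bounded. Cauchy's estimate for the projection gives $\|\partial_\phi\Psi_\phi\|\le C/L$.

Since $\phi$ was arbitrary, $E_z-e(z)$ is analytic and $1$-periodic for $|\operatorname{Im}z|<L/100$. The function $e$ is $1$-periodic, analytic and $O(hN)$ on $\Sigma$. Contour shifts give

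$$
\operatorname{osc}E_\phi\le C\Delta\,e^{-cL}+ChNe^{-cN}.
\tag{17}
$$

For any fixed $p\ge1$ and $h\ge N^{-p}$, we have $L\ge ch^{-a/4p}$. Equation (17) then gives $\operatorname{osc}E_\phi\le h^3/N$ for large $N$.

*4. Couplings beyond all powers.* For $h\le1/N$, the potential in $H_\phi$ is independent of $h$. If $p$ is large enough and $h\le N^{-p}$, then

$$
E_\phi=hU_1(\phi)+h^2U_2(\phi)+O(N^{C_2}h^{5/2}),\qquad U_1=\operatorname{tr}\Omega,
\tag{18}
$$

with $C_2$ independent of $p$.

To verify this, expand $\tilde{\mathcal R}_\phi$ to fourth order, with global remainder $O(N^C|\gamma|^5)$. The order $h^{3/2}$ of the energy vanishes by parity. The second-order Rayleigh-Schrödinger state is a Gaussian times a polynomial of degree six. Since $\Omega_l\ge c/N$, its residual has norm $O(N^{C_2}h^{5/2})$, which locates an eigenvalue to this accuracy. Log-concavity gives $\langle|\gamma|^3\rangle\le C(hN)^{3/2}$ in $\Psi_\phi$, so $E_\phi\ge hU_1-o(\Delta)$. By the gap, the located eigenvalue is $E_\phi$.

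For $\phi\in\Sigma$, the numerical range of $T$ on $Z$ lies in $|\arg|\le4\pi/9+o(1)$, while $B_\phi=B+o(1)$. The eigenvalues $\Omega_l^2$ of $TB_\phi/2$ therefore lie in the open right half-plane. Hence $U_1$ is analytic and $O(N)$ on $\Sigma$, and Eq. (4) gives

$$
\operatorname{osc}U_1\le CNe^{-2\kappa N_*/3}.
$$

This is $o(h/N)$, because Eq. (11) implies $h\ge e^{-\kappa N_*/2}$.

Choose $p\ge2C_2+6$. Comparing Eq. (18) with step 3 at the single value $h=N^{-p}$ shows that $\operatorname{osc}U_2\le CN^{-3}$. Equation (18) now gives the claim for all smaller $h$ allowed by Eq. (11). ∎

### E. Rotor description

Let $\mathcal D_\phi$ be the derivative with respect to $\phi$ at fixed coordinates in an orthonormal frame of the normal space that is parallel-transported along the valley.

**Lemma 7.** *$\|\mathcal D_\phi\Psi_\phi\|\le C\eta^{1/2}$.*

*Proof.* We have $\mathcal D_\phi=\partial_\phi-\mathcal G$, where $\mathcal G=\Gamma\gamma\cdot\nabla+\frac12\operatorname{tr}\Gamma$. Differentiating $\mathbf n=X'u$ gives

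$$
S_\phi\Gamma\gamma=\mathsf D\big(uX''/X'\big)+(\partial_\phi S_\phi)\gamma .
$$

Thus $\Gamma=O(1/N)$ in both norms $|\cdot|$ and $|\omega^{-1}\cdot|$. By Lemma 6, it remains to bound $\mathcal G\Psi_\phi$.

We use a moment inequality of the type in Ref. [14]. Put $f=\mathcal G\Psi_\phi/\Psi_\phi$. Integration by parts in the state $\Psi_\phi$ gives

$$
\langle f^2\rangle=-\tfrac12\langle\Gamma\gamma\cdot\nabla f\rangle\le\tfrac12\langle|\omega^{-1}\Gamma\gamma|^2\rangle^{1/2}\langle|\omega\nabla f|^2\rangle^{1/2}.
$$

By Eq. (15), the first average on the right is at most $C\mathcal B\le C\epsilon hN$.

The second is at most $Ch^{-2}\langle\mathcal G\Psi_\phi,Q\,\mathcal G\Psi_\phi\rangle$. This matrix element is half the second derivative of the energy of $e^{t\mathcal G}\Psi_\phi$ at $t=0$. That state is a linear rescaling of $\Psi_\phi$ by $e^{t\Gamma}$, so the bounds on $\Gamma$ and Eq. (13) bound the derivative by $C\mathcal A/N^2\le Ch/N$. Hence $\langle f^2\rangle\le C\eta$. ∎

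*Proof of Theorem 2.* In the parallel frame, the metric in the tube is $\mathcal J^2d\phi^2+d\mathbf n^2$, with

$$
\mathcal J=|\Xi'|-\Xi''\cdot\mathbf n/|\Xi'| .
$$

We have $|\mathbf n|\le C\epsilon N^{3/2}$, $|\Xi''|\le CN^{-1/2}$ and $|\Xi'''|\le CN^{-3/2}$. Moreover,

$$
|\Xi'|^2=\sum_jX'(j+\phi)^2=(1+o(1))\,N/f_s .
$$

It follows that $\mathcal J^2=(1+o(1))N/f_s$, that $\mathcal D_\phi\ln\mathcal J=O(1/N)$, and that $|\nabla_{\mathbf n}\ln\mathcal J|=O(N^{-3/2})$.

Absorb $\mathcal J^{1/2}$ into the wave function. Since $\mathcal J$ is affine in $\mathbf n$, this produces only an extra potential $O(h^2/N^3)$ in the normal directions. A normalized state $\psi$ supported in the tube therefore has energy

$$
U(0)+\int_0^1\! d\phi\,\Big[\langle\psi,H_\phi\psi\rangle+\frac{h^2f_s}{N}\big(1+o(1)\big)\|\mathcal D_\phi\psi\|^2\Big]+o(h^2/N).
\tag{19}
$$

Put $\mathcal E=U(0)+E_{\phi=0}$.

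For the upper bound, use the states $e^{2\pi i(k+\Phi_*)\phi}\Psi_\phi$, cut off to the tube. The cutoff error is negligible by Lemma 5. Lemmas 6 and 7 and the min-max principle then give Eq. (12) as an upper bound.

For the lower bound, write $\psi=f(\phi)\Psi_\phi+\psi^\perp$, with $\psi^\perp$ orthogonal to $\Psi_\phi$ for each $\phi$. Then $f(\phi+1)=e^{2\pi i\Phi_*}f(\phi)$, and Lemma 7 gives $\|\mathcal D_\phi\psi\|\ge|f'|-o(1)\|\psi^\perp\|$. Equation (19) is thus at least

$$
\mathcal E+\frac{h^2f_s}{N}(1-o(1))\int_0^1|f'|^2+\Delta\int_0^1\|\psi^\perp\|^2-o(h^2/N).
\tag{20}
$$

By Lemma 4, the bosonic ground state at zero flux can be cut off to the tube at negligible cost. Hence $E\ge\mathcal E-o(h^2/N)$. With the upper bound, this places all levels under consideration below $E+h$, so Lemma 4 applies to them too. Since $\Delta\gg h^2/N$, the min-max principle applied to Eq. (20) proves (i).

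Now let $|\Phi_*|\le\frac12-c$. The form (20) then has a gap of order $h^2/N$. The ground state therefore agrees with $e^{2\pi i\Phi_*\phi}\Psi_\phi$ up to $o(1)$ in norm. With Lemma 5, this proves (ii).

By (ii) and Lemma 6, the ground-state distribution changes by $o(1)$ in total variation under $\phi\to\phi+\tau$ at fixed $\gamma$, for $0\le\tau\le1$. In the tube, this motion has $\partial_\phi y_j=1+O(\epsilon)$, and all gaps are $1+O(\epsilon)$. The intervals swept out by the particles thus tile the ring, up to a total length $O(\epsilon N)$. For every periodic $\varphi$ with $|\varphi|\le1$,

$$
\int_0^1d\tau\sum_j\varphi\big(y_j(\phi+\tau,\gamma)\big)=\int_0^N\varphi(y)\,dy+O(\epsilon N).
$$

Taking expectations and the supremum over $\varphi$ shows that the density in $y$ is uniform up to $o(N)$ in $L^1$. This is (iii). ∎

## V. Conclusion and outlook

A large crystal of tilted dipoles keeps its lattice order but moves freely around the ring, stretching and compressing as it goes. Its density is smooth, and its response to flux is fixed by the local-density profile. Beyond the onset of the window (11), the pinned crystal of Ref. [1] requires a coupling exponentially large in $N$.

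There is no conflict with the few-body results. For $\alpha=0.19\pi$, Eq. (3) gives $\kappa\approx0.55$, so $e^{\kappa N_*}$ is only about $9$ for $N=4$. The theorems themselves are asymptotic and make no claim about such small systems.

We have not proved that $\kappa$ is optimal, which would require a matching lower bound on the classical barrier. Couplings $nr_d\lesssim\ln^2N$ are not covered. There the harmonic estimate suggests that phonons already wash out the lattice. A finite transverse width and the clustered regime $\alpha>\alpha_c$ also lie outside the present results.

## Appendix: Localization estimate

We prove Lemma 4 by showing that an atypical gap can be repaired with a definite gain in energy. Taking the modulus of a wave function does not raise its energy. We may therefore work with labeled, cyclically ordered particles at zero flux, where the lowest energy is still $E$.

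Pass unitarily to the variables $y_j$. By Eq. (7),

$$
H=\big(1+O(N^{-4/3})\big)H^\circ,\qquad H^\circ=\mathcal T+V_\infty,\qquad \mathcal T=-h^2\sum_j\partial_jX_0'(y_j)^{-2}\partial_j .
$$

A product of wave packets of width $\sqrt h$ shows that the lowest energy of $H^\circ$ is $E^\circ=\zeta(3)N+O(hN)$. In particular, $\mathcal T\le H^\circ-E^\circ+ChN$.

*Changing one gap.* For $|\tau|\le1$, consider the affine map

$$
r\mapsto\frac{r+\tau e_j}{1+\tau/N}
$$

at fixed centroid. It moves each particle by $O(1)$, and its Jacobian matrix is $1+O(1/N)$. Transporting a state by this map thus changes its kinetic energy by a factor $1+O(1/N)$.

The transported state has energy at least $E^\circ$, and $V_\infty$ is homogeneous of degree $-3$. For normalized states supported where $r_j+\tau>0$, we obtain

$$
2\langle H^\circ-E^\circ\rangle\ge\Big\langle\int_0^\tau\big[\sigma_j(r+te_j)-3\zeta(3)\big]dt\Big\rangle-Ch,\qquad \sigma_j=-\frac{\partial V_\infty}{\partial r_j}.
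\tag{A1}
$$

The pressure $\sigma_j$ equals $3r_j^{-4}$ plus, for each $k\ge2$, $3k^{-3}$ times an average of $(r_I/k)^{-4}$ over windows of length $k$ containing $j$.

Define the Lipschitz functions $\lambda_j=\min(r_j^{-4}-1,4)$ and $\Lambda=\max_j|\lambda_j|$. Suppose that $\Lambda\ge\epsilon$ and $\pm\lambda_j>\Lambda/2$, and take $\tau=\pm c\epsilon$. Throughout the move, $\pm(r_j^{-4}-1)\ge0.4\Lambda$.

Every window also satisfies $\pm[(r_I/k)^{-4}-1]\ge-\Lambda$. For the lower sign, note that $\Lambda<2$, so the truncation at $4$ is inactive. Consequently,

$$
\pm[\sigma_j-3\zeta(3)]\ge3\,[0.4-(\zeta(3)-1)]\Lambda\ge\Lambda/2,
$$

and the right side of Eq. (A1) is at least $c\epsilon^2$.

*Partition of unity.* On $\Lambda\ge\epsilon$, put

$$
b_j^\pm=(\pm2\lambda_j/\Lambda-1)_+^{\ln N},\qquad \chi_j^\pm=b_j^\pm/|b| .
$$

Since $|b|\ge1$, Hölder's inequality gives

$$
\sum_{j,\pm}|\nabla\chi_j^\pm|^2\le C\epsilon^{-2}(\ln N)^2(2N)^{1/\ln N}.
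$$

The error in the IMS localization formula [15] is therefore $O(h^2\ln^2N/\epsilon^2)=o(\epsilon^2)$. Returning from $H^\circ$ to $H$ costs $O(N^{-1/3})=o(\epsilon^2)$. Hence $H-E\ge c\epsilon^2$ on all states supported in $\Lambda\ge\epsilon$.

*Exponential decay.* Let $\Psi$ be a normalized eigenstate with energy at most $E+h$, and use the Agmon weight $f=e^{b_0(\Lambda-\epsilon)_+}-1$. The same localization formula gives

$$
c\epsilon^2\|f\Psi\|^2\le h^2\big\||\nabla f|\,\Psi\big\|^2\le Ch^2b_0^2\,\|(f+1)\Psi\|^2 .
$$

For $b_0=c'\epsilon/h$ with $c'$ small, this implies $\|f\Psi\|\le1$. The probability that $\Lambda>2\epsilon$ is thus at most $Ce^{-c\epsilon^2/h}$. Since $\Lambda\le2\epsilon$ implies $\max|r_j-1|\le\epsilon$, Lemma 4 follows. ∎
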